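# Probability of a graceful exit from inflation in quantum cosmology

Claude

*Autonomous unpublished manuscript*

## Abstract

Homogeneous string cosmology is quantized with the Wheeler–DeWitt equation, and its Bohmian trajectories are weighted by the conserved flux. For the isotropic free model, the probability of a graceful exit is found exactly for all wave packets without backflow, and with an explicit error bound otherwise. With anisotropies, moduli, radiation and a non-negative potential, its semiclassical limit is proved to be the overlap of two marginal distributions. With radiation, there are exact states in which, with probability tending to one, the universe is geodesically complete and passes from superinflation to a radiation era with a frozen dilaton.

## I. Introduction

The low-energy string action has a superinflationary Pre-Big Bang branch and a decelerated branch, separated by a singularity [1]. Joining them is the graceful exit problem, and a local dilaton potential does not solve it classically [2]. One quantum approach computes the reflection of a Wheeler–DeWitt (WDW) wave by a potential [3].

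Pinto-Neto and Colistete [4] took another route. Using a Gaussian state of the free isotropic model [5], they displayed numerically Bohmian trajectories that change branch. They left three problems open: to assign probabilities to the trajectories, to find how the exit depends on the state, and to add the matter needed to reach a radiation era.

Later work showed that reflection-symmetric states prevent collapse in the free model [6]. Falciano, Pinto-Neto and Struyve [7] found that the bounce probability in that model is the smaller of the weights of the left- and right-moving waves. This is the closest result to ours. It uses a modified guidance law, and it rests on the ordering of curves in a plane, which has no analogue with more variables. Sengupta and Moniz [8] kept the standard law, weighted the trajectories by flux, and found that all 41 sampled trajectories of a Gaussian state bounce. Particular states have also been studied with anisotropy [9], with an exponential potential and with a radiation clock [10].

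We address the three problems with the standard guidance law. The main result is that, for any number of variables, the exit probability of two crossing semiclassical packets tends to

$$
P=\frac{\int \min\{m_+(y),m_-(y)\}\,dy}{\int m_+(y)\,dy}. \tag{1}
$$

Here $m_\pm$ are the flux distributions of the two packets in the directions $y$ transverse to both classical paths.

Several tools are borrowed. The flux measure goes back to Refs. [11,12], and flux estimates on trajectories to Ref. [13]. The packets are of Hagedorn's type [14]. That Bohmian trajectories follow a single such packet was proved for the Schrödinger equation in Ref. [15]. The exchange of trajectories between colliding packets in one dimension is well known [16]. To our knowledge, Eq. (1) is new.

Section II presents the classical model. Section III defines the measure, solves the isotropic model, proves Eq. (1) and extends the trajectories to all times in the presence of radiation. Section IV contains the conclusions.

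## II. The classical model

The Jordan-frame Lagrangian $\sqrt{-g}\,e^{-\phi}(R+\phi_{;\rho}\phi^{;\rho})$ becomes minimally coupled under $g_{\mu\nu}=e^{\phi}\bar g_{\mu\nu}$. Let $a=e^\alpha$ be the mean Einstein-frame scale factor. Let $x\in\mathbb R^n$ collect $x^1=\phi/(2\sqrt3)$, the Misner anisotropies and any canonically normalized moduli. With $q=(\alpha,x)$, the reduced Lagrangian is

$$
\mathcal L=\frac{e^{3\alpha}}{2N}\left(-\dot\alpha^2+|\dot x|^2\right)-\frac N2e^{-3\alpha}U(q).
$$

We assume that $U$ is smooth and that

$$
U\ge0,\qquad |\partial_\alpha U|\le CU. \tag{2}
$$

This covers $U=e^{6\alpha}\mathcal V(x)+e^{4\alpha}\mathcal K(x)+M^2e^{2\alpha}$ with $\mathcal V,\mathcal K\ge0$. The three terms describe a scalar potential, non-positive spatial scalar curvature and radiation.

Let $t$ be Einstein-frame proper time and $d\tau=e^{-3\alpha}dt$. Write $V=dq/d\tau=(w,p)$. The constraint is $w^2=|p|^2+U$. If $w=0$, then $p$, $U$ and $dU$ all vanish and the solution is static. Hence no classical solution changes the sign of $w$. Each non-static one is a graph $x=X(\alpha)$ with

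$$
X'=p/w,\qquad p'=-\nabla U/(2w). \tag{3}
$$

We label solutions with $w<0$ by $(+)$ and those with $w>0$ by $(-)$.

The Jordan scale factor is $a_J=e^{\alpha+\sqrt3x^1}$. For $n=1$, $U=0$ and $p>0$, the solutions are $\phi=\phi_0+(3\pm\sqrt3)\ln a_J$. These are the superinflationary $(+)$ branch and the decelerated $(-)$ branch of Ref. [4].

For radiation alone, $p$ is constant, and the solutions through $(\alpha_*,x_*)$ are

$$
X_\pm(\alpha)=x_*\mp p_\pm\int_{\alpha_*}^{\alpha}\frac{d\alpha'}{\sqrt{|p_\pm|^2+M^2e^{2\alpha'}}}. \tag{4}
$$

They approximate the free solutions while $Ma\ll|p_\pm|$, and $X_\pm$ converges as $a\to\infty$.

## III. Quantum cosmology with the Bohm–de Broglie interpretation

### A. The measure on trajectories

The WDW equation and the guidance law are

$$
\mathcal H\Psi\equiv\left[\hbar^2(\partial_\alpha^2-\Delta_x)+U\right]\Psi=0,\qquad \frac{dq}{d\tau}=\frac{J}{|\Psi|^2}, \tag{5}
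$$

where $J=(J^\alpha,J^x)=\hbar\,\mathrm{Im}\,[\bar\Psi(-\partial_\alpha,\nabla)\Psi]$ has zero divergence. The symbol $\hbar$ includes the factor $4\pi G/3$ divided by the comoving volume, so it is small for a large universe.

We use the parameter $s$ for which $dq/ds=J$, so that $d\tau=|\Psi|^2ds$. A non-constant trajectory cannot reach a zero of $J$ at finite $s$. On every finite interval of $s$ it therefore avoids the nodes of $\Psi$ and defines a smooth spacetime.

Although $J^\alpha$ has no fixed sign, the flux through a tube of trajectories is the same on every cross-section. We take its absolute value as the weight of the tube [8,11,12]. This is our only statistical postulate. The weight does not depend on the lapse or on the frame in which the trajectory is read.

Let $\Omega$ be a slab or half-space bounded by a slice $\Sigma$ of constant $\alpha$. Launch trajectories from the points of $\Sigma$ where $J$ points into $\Omega$, with measure $d\mu=|J^\alpha|dx$. Stop them when they next reach $\partial\Omega$.

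**Lemma 1.** *For any measurable $\varphi\ge0$ and any Borel subset $Z$ of a slice,*

$$
\int d\mu\int \varphi(q(s))\,ds\le\int_\Omega \varphi\,dq,\qquad
\mu\{q(s)\in Z\text{ for some }s>0\}\le\int_Z|J^\alpha|\,dx. \tag{6}
$$

*Proof.* The map from the launch point and $s>0$ to $q(s)$ is injective, because a trajectory followed backwards first meets $\Sigma$ at its launch point. By Liouville's theorem its Jacobian is the value of $|J^\alpha|$ at launch. This gives the first inequality. The flux form $\iota_Jdq$ is closed and is annihilated by $J$, so it pulls back to $\pm d\mu$. The area formula, applied to the projection of the preimage of $Z$ onto the launch points, gives the second. ∎

In particular, almost no trajectory touches a given slice tangentially. Taking $\varphi=|J\cdot\partial I|$ on a region $\mathcal R$ also gives, for any smooth function $I$,

$$
\mu\{\text{the variation of } I \text{ inside }\mathcal R\text{ is at least }\eta\}\le\frac1\eta\int_{\mathcal R}|J\cdot\partial I|\,dq. \tag{7}
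$$

### B. The isotropic free model

Take $n=1$, $U=0$ and $\hbar=1$. Then

$$
\Psi=F_+(u)+F_-(v),\qquad u=x+\alpha,\quad v=x-\alpha .
$$

Let $F_\pm$ be Schwartz functions, and put $f_\pm=\mathrm{Im}(\bar F_\pm F_\pm')$. Assume that the fluxes $\Phi_\pm=\int f_\pm$ are positive. Define the backflow $b=\sum_\pm\int\max(-f_\pm,0)$.

Direct differentiation gives $J^\alpha=\partial_x\chi$ and $J^x=-\partial_\alpha\chi$, where

$$
\chi=\int_u^\infty f_++\int_{-\infty}^vf_--\mathrm{Im}\left[\bar F_-(v)F_+(u)\right]. \tag{8}
$$

Thus $\chi$ is constant on trajectories. Together with its first derivatives, it extends continuously to the square $-\infty\le u,v\le\infty$.

If $f_+(u_0)>0$, then $\partial_u\chi<0$ near $(u_0,-\infty)$, so exactly one trajectory emerges from that point. Its velocity there tends to $(-1,1)f_+/|F_+|^2$, which is superinflation. These Pre-Big Bang trajectories carry the measure $d\mu=f_+(u_0)du_0$. One of them *exits* if it ends at a point $(+\infty,v_0)$ with $f_-(v_0)>0$, that is, on the decelerated branch.

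**Theorem 1.** *The exiting trajectories satisfy*

$$
|\mu(\mathrm{exit})-\min(\Phi_+,\Phi_-)|\le3b .
$$

*For $b=0$ the exit probability is exactly $\min(1,\Phi_-/\Phi_+)$. The two ends of an exiting trajectory obey $\int_{u_0}^\infty f_+=\int_{-\infty}^{v_0}f_-$.*

*Proof.* The four sides of the square are as follows.

| Side | Meaning | Corner values of $\chi$ |
|---|---|---|
| $v=-\infty$ | Pre-Big Bang past | $0,\ \Phi_+$ |
| $u=+\infty$ | decelerated future | $0,\ \Phi_-$ |
| $v=+\infty$ | final singularity | $\Phi_-,\ \Phi_++\Phi_-$ |
| $u=-\infty$ | initial singularity | $\Phi_+,\ \Phi_++\Phi_-$ |

Call $c$ bad if it is a corner value, a critical value of $\chi$ in the plane, or a value taken on a side where the corresponding $f_\pm$ is non-positive. By Sard's theorem and the area formula, the bad values have length at most $2b$.

Any other $c$ is crossed in only one direction along each side. It therefore occurs once on that side if it lies between the corner values, and not at all otherwise. For such a $c\in(0,\Phi_+)$, the level set is a compact one-dimensional manifold with exactly two boundary points. One lies on $v=-\infty$. The other lies on $u=+\infty$ if $c<\Phi_-$, and on $v=+\infty$ if $c>\Phi_-$. The two points must be joined by an arc. This arc contains no zero of $J$, so it is a single trajectory. On these trajectories $d\mu=dc$.

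On the side $v=-\infty$, the crossings of a regular level with $f_+>0$ outnumber those with $f_+<0$ by at most one. The trajectories with bad $c$ therefore have measure at most $2b+b$. This proves the bound. The relation between the ends is the constancy of $\chi$. ∎

The state of Ref. [4] has $F_\pm(u)=e^{idu-\sigma^2u^2/4}$ with $d,\sigma>0$. Here $b=0$ and $\Phi_+=\Phi_-=\Phi$, so it exits with probability one. Ref. [4] states that all its Pre-Big Bang trajectories exit. There is in fact a countable set of exceptions, which we now identify. For this state,

$$
\chi=\Phi-d\int_{x-\alpha}^{x+\alpha}e^{-\sigma^2u^2/2}du-e^{-\sigma^2(\alpha^2+x^2)/2}\sin2d\alpha ,
$$

$$
\partial_x\chi=e^{-\sigma^2(\alpha^2+x^2)/2}\left[2d\sinh(\sigma^2\alpha x)+\sigma^2x\sin2d\alpha\right].
$$

For $\alpha>0$ the bracket has the sign of $x$, so $\chi$ increases strictly with $|x|$ towards $\Phi$. The trajectory $\chi=c\in(0,\Phi)$ therefore contracts monotonically until it reaches $x=0$ at the largest root of $\chi(\alpha,0)=c$. It then continues along its mirror image, unless that root is a critical point.

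The critical points of $\chi(\alpha,0)$ are minima at $\tan d\alpha=2d/(\sigma^2\alpha)$ and maxima at the nodes $\alpha_k=(k+\frac12)\pi/d$, $k\ge0$. Since $\chi(\alpha,0)\to0$, a minimum is never a largest root. The maxima $\Phi\,\mathrm{erfc}(\sigma\alpha_k/\sqrt2)$ decrease with $k$, so each node is a largest root. Hence exactly one Pre-Big Bang trajectory runs into each of these nodes, and all the others exit.

Near a node, $J$ is to first order a positive multiple of $(x,\alpha-\alpha_k)$. Also, $|\Psi|^2$ is comparable to the squared distance to the node. The exceptional trajectory thus arrives along $\alpha-\alpha_k\simeq-x$ at a finite time $t_0$. Its Hubble rate diverges like $(t_0-t)^{-1/2}$ in both frames.

### C. Anisotropies and potentials

Now let $n$ be arbitrary and let $U$ satisfy (2). Take classical solutions $\Gamma_\pm$ of the two types, defined for $\alpha_0\le\alpha\le\alpha_1$. Suppose that they meet only at one interior point $q_*=(\alpha_*,x_*)$, where

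$$
X_-'-X_+'=\nu e,\qquad \nu>0,\quad |e|=1 .
$$

Put $\epsilon=\sqrt\hbar$. To each solution we attach the packet

$$
\psi=\epsilon^{-n/2}|w|^{-1/2}g(\alpha,z)\,e^{i\Theta/\hbar},\qquad z=\frac{x-X}{\epsilon},\qquad
\Theta=p\cdot(x-X)+\int_{\alpha_*}^\alpha(p\cdot X'-w)\,d\alpha' . \tag{9}
$$

With $D=-i\nabla_z$ and $B=p'\cdot z-X'\cdot D$, the profile obeys

$$
2iw\,\partial_\alpha g=Qg,\qquad Q=D^2-B^2+\tfrac12z\cdot U_{xx}(\alpha,X)z . \tag{10}
$$

The operator $Q$ is a real quadratic Hamiltonian. The propagator of (10) is therefore unitary and preserves Schwartz space [14]. The profiles $g_\pm(\alpha_*,\cdot)$ may be any nonzero Schwartz functions independent of $\hbar$. We write $\Phi_\pm=\int|g_\pm|^2dz$.

We consider all families of smooth exact solutions of (5) such that

$$
\Psi=\psi_++\psi_-+\psi_{\rm rem},\qquad \|\psi_{\rm rem}\|+\|\hbar\,\partial_q\psi_{\rm rem}\|=O(\epsilon) \tag{11}
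$$

uniformly on $[\alpha_0,\alpha_1]$. The norm is that of $L^2(dx)$.

**Lemma 2.** *Such solutions exist for all profiles.*

*Proof.* Let $D_\alpha=-i\partial_\alpha$ at fixed $z$. On the amplitude of $f(\alpha,z)e^{i\Theta/\hbar}$, the operator $\mathcal H$ acts as

$$
-(-w+\epsilon B+\epsilon^2D_\alpha)^2+(p+\epsilon D)^2+U(\alpha,X+\epsilon z)\sim\sum_j\epsilon^j\mathcal H_j .
$$

The constraint gives $\mathcal H_0=0$, and (3) gives $\mathcal H_1=0$. Next, $\mathcal H_2=wD_\alpha+D_\alpha w+Q$, so $\mathcal H_2(|w|^{-1/2}g)=0$ is Eq. (10). The remaining $\mathcal H_j$ have coefficients polynomial in $z$.

Put $f=|w|^{-1/2}(g+\epsilon g_1+\cdots)$. Each $g_j$ satisfies (10) with a Schwartz source built from the earlier terms. Solve for it by Duhamel's formula with zero data at $\alpha_*$.

Fix a smooth function $\theta$ with values in $[0,1]$ that equals 1 on $[0,1]$, is positive on $[0,2)$ and vanishes beyond. Truncate the series, and multiply by $\theta(|x-X|/r_0)$ with $r_0$ fixed. Adding the two packets gives $\Psi_{\rm app}$, whose residual $R=\mathcal H\Psi_{\rm app}$ has $\|R\|=O(\epsilon^K)$, with $K$ as large as we wish.

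Solve $\mathcal Hr=-R$ with zero Cauchy data at $\alpha_*$. By (2), the energy

$$
E=\int\left[\hbar^2\left(|\partial_qr|^2+|r|^2\right)+U|r|^2\right]dx
$$

obeys $|E'|\le CE+2\hbar^{-1}\|R\|\sqrt E$. Gronwall's inequality gives $\|r\|+\|\hbar\partial_qr\|=O(\epsilon^{K-4})$. For $K\ge5$, the solution $\Psi=\Psi_{\rm app}+r$ satisfies (11). ∎

Launch the trajectories downwards from $\alpha=\alpha_1$. Let $P$ be the fraction that return to $\alpha_1$ without reaching $\alpha_0$. Split $z=\xi e+y$ with $y\perp e$, and define

$$
m_\pm(y)=\int|g_\pm(\alpha_*,\xi e+y)|^2\,d\xi .
$$

For $n=1$ there is no variable $y$, and $m_\pm=\Phi_\pm$.

**Theorem 2.** *For every $\gamma<1/4$,*

$$
P=\frac1{\Phi_+}\int\min\{m_+(y),m_-(y)\}\,dy+O(\hbar^\gamma). \tag{12}
$$

*Outside a set of measure $O(\hbar^\gamma)$, each trajectory follows $\Gamma_+$ to $q_*$, and then follows either $\Gamma_+$ down to $\alpha_0$ or $\Gamma_-$ up to $\alpha_1$. Its distance from that path is $O(\hbar^\gamma)$. Outside one interval of $\tau$ of length $O(\hbar^\gamma)$, it also satisfies $\int|dq/d\tau-V_\pm(\alpha)|\,d\tau=O(\hbar^\gamma)$.*

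*Proof.* The idea is to find $n$ quantities that are almost conserved through the crossing. Inequality (7) controls them with no need for a lower bound on $|\Psi|$.

Let $L=\epsilon^{-\delta}$ with $\delta>0$ small, and let $T=(\alpha-\alpha_*)/\epsilon$. The tails of the profiles at $|z_\pm|\ge L$ are *negligible*, meaning smaller than every power of $\epsilon$. By (9) and (11), in $L^1(dx)$ on each slice,

$$
J=|\psi_+|^2V_++|\psi_-|^2V_-+\mathrm{Re}(\bar\psi_+\psi_-)(V_++V_-)+O(\epsilon). \tag{13}
$$

Thus $\mu$ has total mass $\Phi_++O(\epsilon)$, and all but $O(\epsilon)$ of it starts in $|z_+|\le L$.

*Step 1: confinement.* Put

$$
h=1-\left[1-\theta(|z_+|/L)\right]\left[1-\theta(|z_-|/L)\right].
$$

Where $\partial h\ne0$, both $|z_+|$ and $|z_-|$ are at least $L$. Up to negligible terms only $\psi_{\rm rem}$ contributes there, so $\int|J|dx=O(\epsilon^2)$ on that set. Since $|\partial h|\le C/\epsilon$, Eq. (7) shows that all but $O(\epsilon)$ of the trajectories stay in $\{h>0\}$. This region is bounded. By (6), almost all of these trajectories reach $\alpha_0$ or $\alpha_1$ at finite $s$.

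*Step 2: the four arms.* There is $\kappa>0$ such that $|X_+-X_-|\ge\kappa|\alpha-\alpha_*|$. Put $\ell=5L/\kappa$, so that $\nu\ell\ge5L$. The region $\{h>0\}$ consists of a core $|T|\le\ell$ and four disjoint arms, an upper and a lower one for each packet.

In each arm the other packet is negligible. Hence, in $L^1$ on each cross-section,

$$
J=|\psi_\pm|^2V_\pm+O(\epsilon)=|\Psi|^2V_\pm+O(\epsilon). \tag{14}
$$

The flux against $V_\pm$ through either end of an arm is therefore $O(\epsilon)$. By (6), we may discard the trajectories that cross an end in that direction. Each remaining trajectory descends the upper $(+)$ arm and crosses the core once. It then traverses either the upper $(-)$ arm or the lower $(+)$ arm.

By (6), the distribution of entry points into the core is bounded above by $|J^\alpha|dx$. Its total mass is $\Phi_++O(\epsilon)$. It therefore differs from $|g_+(\alpha_*,z)|^2dz$ by $O(\epsilon L)$ in total variation.

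*Step 3: almost conserved quantities.* In the core use coordinates $\zeta=(T,\xi,y)$, with $z_+=\xi e+y$. The current density in these coordinates is

$$
j=\epsilon^n\left(J^\alpha,\;J^x-X_+'J^\alpha\right),
$$

so that $(J\cdot\partial_qI)\,dq=(j\cdot\partial_\zeta I)\,d\zeta$. Define

$$
G_+=g_+(\alpha_*,z_+),\qquad G_-=g_-(\alpha_*,z_+-\nu Te),\qquad \vartheta=(\Theta_--\Theta_+)/\hbar .
$$

In the core, $z_-=z_+-\nu Te+O(\epsilon L^2)$. Equation (13) then reads, in $L^1(d\xi\,dy)$,

$$
j=-|G_+|^2(1,0,0)+|G_-|^2(1,\nu,0)+\mathrm{Re}\left(\bar G_+G_-e^{i\vartheta}\right)W+O(\epsilon L^2). \tag{15}
$$

The constant vector $W$ is $|w_+w_-|^{-1/2}(V_++V_-)$ at $q_*$, written in the new coordinates. Both $V_\pm$ lie in the $(T,\xi)$ plane, and so does $W$.

The interference term is as large as the others, but it has a small stream function. Indeed, $\epsilon\,\partial_\zeta\vartheta=k+O(\epsilon L)$, where $k=\langle V_--V_+,\cdot\rangle$ at $q_*$ and $\langle\cdot,\cdot\rangle$ is the minisuperspace metric $-d\alpha^2+dx^2$. The constraint $\langle V_\pm,V_\pm\rangle=-U$ gives

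$$
k(V_++V_-)=0,\qquad k(V_+)=|w_+w_-|+p_+\cdot p_-+U>0 .
$$

The second expression is non-negative because $|w_\pm|\ge|p_\pm|$. It could vanish only if $U=0$ and $X_+'=X_-'$, which is excluded. Thus $(k_T,k_\xi)$ is nonzero and annihilates $W$. It follows that $W=\lambda(k_\xi,-k_T,0)$ for some constant $\lambda$.

Now set

$$
\chi_0=\int_\xi^\infty|G_+|^2d\xi'+\int_{-\infty}^\xi|G_-|^2d\xi',\qquad
\chi=\chi_0+\epsilon\lambda\,\mathrm{Im}\left(\bar G_+G_-e^{i\vartheta}\right).
$$

All first derivatives of $\chi$ are bounded uniformly in $\epsilon$. Equation (15) becomes

$$
j=(\partial_\xi\chi,\,-\partial_T\chi,\,0)+O(\epsilon L^2).
$$

The leading term annihilates both $\chi$ and $y$. Therefore

$$
\int_{\rm core}\left(|j\cdot\partial\chi|+|j\cdot\partial y|\right)d\zeta=O(\epsilon L^3).
$$

Take $\eta=\epsilon^{1/2}$ in (7). Outside a set of measure $O(\eta L^3)$, both $\chi_0$ and $y$ change by $O(\eta)$ across the core.

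*Step 4: counting.* Up to negligible terms, $\chi_0$ behaves as follows where the arms meet the core.

- At the entry, it equals $c\equiv\int_\xi^\infty|G_+|^2d\xi'$, because $\xi-\nu T\le-3L$.
- At the upper $(-)$ arm, it is at most $m_-(y)$, because $\xi\ge2L$.
- At the lower $(+)$ arm, it is at least $m_-(y)$, because $\xi-\nu T\ge3L$.

The function $m_-$ is Lipschitz. So a trajectory with entry labels $(c,y)$ exits if $c<m_-(y)-C\eta$, and fails to exit if $c>m_-(y)+C\eta$.

In these labels, $|G_+|^2d\xi\,dy$ is Lebesgue measure on $0<c<m_+(y)$. The part with $c<m_-(y)$ has measure $\int\min(m_+,m_-)\,dy$. The undecided strip has measure at most

$$
\int\min(2C\eta,m_+)\,dy=O(\eta L^{n-1}).
$$

All the errors are thus $O(\epsilon^{1/2}L^{n+2})$. Choosing $\delta$ small proves (12).

*Step 5: classical motion.* The distance bound follows from Step 1. Apply (6) with $\varphi=\big|J-|\Psi|^2V_\pm\big|$ on the arms. By (14), the mean of $\int|dq/d\tau-V_\pm|\,d\tau$ there is $O(\epsilon)$. With $\varphi=|\Psi|^2$ on the core, the mean time $\tau$ spent in the core is $O(\epsilon L)$. Markov's inequality completes the proof. ∎

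Equal profiles give $P\to1$ for every admissible potential. For example, let $U=e^{6\alpha}\mathcal V(\phi)$, with $\mathcal V$ vanishing at weak coupling. Place $q_*$ in that region, and let $\Gamma_+$ be the superinflationary line, with $X_+'=(-1,0,\dots,0)$. Since $|X_-'|\le1$, an expanding solution that crosses this line transversally never meets it again at larger $\alpha$. Theorem 2 then applies for every $\alpha_1$, with $\alpha_0$ near $\alpha_*$. Superinflation can thus be joined to any such solution, including one whose dilaton is later trapped in a minimum of $\mathcal V$.

Equal fluxes are not sufficient once $n>1$. For $\Phi_+=\Phi_-$, the limit of $1-P$ is the total variation distance between the normalized marginals. Consider Bianchi I with both packets centred on isotropic solutions, so that $y$ consists of the two rescaled anisotropies. Let $m_\pm$ be centred circular Gaussians of equal mass and variances 1 and 2. With $\varrho=|y|^2/2$,

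$$
P\to\int_0^\infty\min\left(e^{-\varrho},\tfrac12e^{-\varrho/2}\right)d\varrho=\frac34 .
$$

The isotropic truncation would predict $P\to1$.

### D. Complete histories with radiation

Let $U=M^2e^{2\alpha}$ with $M>0$. Take the solutions (4), with $p_\pm^1>0$. They cross only once, and their separation in $x^1$ increases for $\alpha>\alpha_*$.

**Theorem 3.** *For any profiles there are exact solutions satisfying (11) with the following property. Outside a set of measure $O(\hbar^\gamma)$, every exiting trajectory extends to all $t\in\mathbb R$ and stays within a fixed distance of $\Gamma_+\cup\Gamma_-$. As $t\to\pm\infty$, $x(t)$ converges and $a\sim(2M|t|)^{1/2}$. The spacetime is causally geodesically complete in both frames.*

*Proof.* We first make Lemma 2 uniform for $\alpha\ge\alpha_0$. Here $B=-X'\cdot D$, $\mathcal H_3=-(BD_\alpha+D_\alpha B)$ and $\mathcal H_4=-D_\alpha^2$, and there are no further terms. The functions $1/w$ and $X'$ are $O(1/a)$ and $w'/w$ is bounded, and the same holds for all their $\alpha$ derivatives.

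The propagator of (10) is therefore a Fourier multiplier whose quadratic phase has bounded coefficients. The Duhamel integrals converge, because they contain the factor $1/w$. By induction, each $g_j$ and its $\alpha$ derivatives are bounded in Schwartz space, and $\partial_\alpha g_j=O(1/a)$.

Choose $r_0$ so that $|X_+-X_-|\ge8r_0$ for $\alpha\ge\alpha_1$. An $\alpha$ derivative of the cutoff carries a factor $O(1/a)$, which compensates the growth of $\partial_\alpha\Theta=-w$. In Sobolev norms the residual thus obeys

$$
\|R\|_{H^m}\le C_m\,\epsilon^{K-2m}a^{-1/2}.
$$

With $r=a^{-1/2}\rho$, the equation $\mathcal Hr=-R$ becomes, for the Fourier mode $k$,

$$
\hbar^2\hat\rho_{aa}+\omega^2\hat\rho=-a^{-3/2}\hat R,\qquad \omega^2=M^2+\hbar^2\left(|k|^2+\tfrac14\right)/a^2 .
$$

Let $\mathcal E=|\hat\rho|^2+\hbar^2|\hat\rho_a|^2/\omega^2$. Because $\omega$ decreases with $a$,

$$
\partial_a\sqrt{\mathcal E}\ge-\frac{a^{-3/2}|\hat R|}{\hbar M}.
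$$

Impose zero data at a large value of $a$, and send that value to infinity. The inequality shows that these solutions converge, and that the limit satisfies

$$
\|\rho\|_{H^m}+\|\hbar\rho_a\|_{H^m}\le C_m\,\epsilon^{K-2m-4}/a .
$$

For $K\ge7$, the solution $\Psi=\Psi_{\rm app}+r$ is smooth and satisfies (11).

Apply Lemma 1 to the half-space $\alpha>\alpha_1$. By (6), its launch measure dominates the distribution of exit points. Take $h=\theta(|x-X_-|/2r_0)$. Where $\partial h\neq0$ we have $\Psi=r$, so $\int|J|dx=O(\epsilon^2a^{-2})$ there. This is integrable in $\alpha$. By (7), only a measure $O(\epsilon^2)$ of the trajectories starting at $h=1$ ever leaves the tube $\{h>0\}$. By (13) and (6), only a measure $O(\epsilon)$ returns to $\alpha_1$ inside the tube.

By (6), almost every remaining trajectory spends a finite amount of $s$ in each bounded part of the tube. Since $J$ is bounded on each such part, $\alpha\to\infty$. Also, $\int|J^x|dx=O(1/a)$ is integrable in $\alpha$. So almost every such trajectory has finite length in $x$, and $x$ tends to a limit $x_\infty$.

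Now fix $\hbar$. In a neighbourhood of the tube, the construction gives

$$
\Psi=a^{-1/2}e^{-iMa/\hbar}\left[A(x)+O(1/a)\right],
$$

with $A$ smooth. The remainder obeys the same bound after one derivative in $a$ or $x$. Hence $J^\alpha=M|A|^2+O(1/a)$.

By (6) and Fatou's lemma, the trajectories with $x_\infty$ in an open set $O$ of this neighbourhood have measure at most $M\int_O|A|^2dx$. Taking $O=\{|A|<\eta\}$ and $\eta\to0$ shows that $A(x_\infty)\ne0$ almost surely. The guidance law then gives

$$
a\,\frac{da}{dt}=M+O(1/a).
$$

So $t\to\infty$ and $a\sim(2Mt)^{1/2}$. The same argument, applied to $-J$ and $\Gamma_+$, controls the past.

Finally, $x$ is bounded and $a$ is bounded below. In either frame, proper time therefore covers the real line and all the scale factors are bounded below. Conservation of spatial momentum then bounds the derivative of proper time with respect to the affine parameter of any causal geodesic. This proves completeness. ∎

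In particular, choose equal profiles, $p_+=p_-$ along the dilaton direction and $Me^{\alpha_*}\ll|p_\pm|$. With probability $1-O(\hbar^\gamma)$, the universe starts in a radiation-dominated contraction and then superinflates in the Jordan frame. It changes branch smoothly and ends in an everlasting radiation era with a frozen dilaton. The superinflation can be made as long as desired by lowering $Me^{\alpha_*}/|p_\pm|$. Shifts of $x^1$ are a symmetry, so the string coupling can be kept arbitrarily weak throughout.

## IV. Conclusion

The Bohmian graceful exit of Ref. [4] does not depend on Gaussian states, on isotropy or on a vanishing potential. In the isotropic free model without backflow, its probability is fixed by two fluxes. In the general model its semiclassical limit is the overlap (1). With radiation, the exiting histories can be continued to a complete cosmology.

Equation (1) also shows how the exit can fail. Since $\min(m_+,m_-)\le\sqrt{m_+m_-}$, independent variables that each distinguish the two packets by a fixed amount suppress $P$ exponentially in their number. An isotropic truncation with the same fluxes can only overestimate the limiting probability.

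The results have limits. The state must contain an expanding component, and we give no principle that selects it. For a general potential, Theorem 2 covers an arbitrary but finite range of $\alpha$, and condition (2) excludes closed universes and negative $U$. The curvature is finite on each exiting trajectory, but we have not bounded it uniformly during the transition. Such a bound, and the effect of inhomogeneous modes on the overlap, are the natural next problems.
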